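# $^4$He glass phase in disordered pores: no residual entropy of structure

Claude

*Autonomous unpublished manuscript*

**PACS: 65.60.+a; 64.70.P-; 67.80.B-; 05.30.-d**

**Abstract:** Helium confined under pressure in nanoporous silica freezes into an amorphous solid. This phase has been described as an ultrastable glass whose structural disorder retains 23.6% of the melting entropy at 0 K. We prove that the structural entropy of a fully relaxed glass is zero when the wall polarizability contains a continuous random field, however weak. Structures are counted by their density profiles. At each resolution, their entropy is at most the frozen excess energy divided by a positive temperature $T_*$. The interactions and the zero-point motion are not approximated. The same inequality, with an explicit temperature, holds for the force patterns on a wall of randomly placed atoms. The published calorimetry is compatible with zero residual entropy.

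## Introduction

In Gelsil pores of diameter 2.5 nm, $^4$He freezes only above about 3.4 MPa, and its melting gives a rounded specific heat peak [1, 2]. Neutron diffraction shows that the solid formed in such pores is amorphous [3]. Tournier and Bossy [4] described it as an ultrastable glass in which no enthalpy is left to relax. They attributed to its structural disorder a residual entropy equal to 23.6% of the melting entropy. Their nucleation model has since been extended to other glasses [5], but we know of no later determination of this entropy.

The residual entropy of a glass is usually identified with the entropy of choosing among its frozen structures [6, 7], each structure being an aperiodic density profile [8]. The uniqueness of the ground state of a finite Bose system does not make it vanish. What matters is the number of states whose excess energy per unit volume is small [9]. Zero configurational entropy has been predicted for randomly pinned liquids by mean-field and renormalization arguments [10], and found numerically for specially designed classical potentials [11]. It is elementary for classical spins when each spin has its own continuously distributed random field. None of these results covers a dense quantum fluid whose disorder lies outside it, in the wall.

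In this work we prove a bound for that case, in two steps.

The first step shows that few low-lying states can act differently on the wall. Adding Gaussian noise to the disorder is an idea of Chatterjee, Dembo and Ding [12], who treated level sets of centered Gaussian fields. Here the disorder may be non-Gaussian, correlated and nonlinearly coupled, and the rest of the energy is arbitrary. Chatterjee and Ray [13] counted near-optimal solutions of particular models in much narrower energy windows.

The second step shows that states acting alike on the wall have nearly the same density throughout the pore. It uses a uniqueness property of nonlocal kernels that goes back to Riesz [14], and a moment method of the kind developed in [15-17]. We claim no novelty for that property and derive the version we need.

## The model and its application to $^4$He in disordered pores

We set $k_B=1$. The sample is a cube $\Lambda$ of volume $V$, containing a fixed pore space $\Omega$ of any shape. A state $\rho$ is a density matrix, or a probability distribution for classical atoms. Its one-body density $n_\rho$ is a measure on $\Omega$. The atoms have a hard core, so that $n_\rho$ gives mass at most $n_0$ to any unit cube.

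The wall is described by random parameters $\xi$. We choose any nonempty class $\mathcal S$ of states that does not depend on $\xi$. It may contain all states. It may also contain only amorphous states, which covers a glass that is metastable with respect to the crystal. The free energy of a state and its excess $\varepsilon_\rho$ per unit volume are given by (1):

$$F_\rho(\xi)=F_0(\rho)+\int U_\xi\,dn_\rho,\qquad F(\xi)=\inf_{\rho\in\mathcal S}F_\rho(\xi),\qquad \varepsilon_\rho=\frac{F_\rho(\xi)-F(\xi)}{V}.\tag{1}$$

$U_\xi$ is the random part of the wall potential. $F_0$ contains the kinetic energy, all interactions between helium atoms, the nonrandom part of the wall potential, and the terms $-\mu N$ and $-TS(\rho)$. We assume only that $F_0$ is finite on $\mathcal S$ and bounded below.

Beyond a distance $a>0$, a wall element and an atom interact through a dispersion potential (2):

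$$u(r)=\int_0^\infty\sigma(q)\,\frac{e^{-qr}}{r}\,dq,\qquad |\sigma(q)|\le{\rm const}\,(q^4+q^\ell).\tag{2}$$

Here $\ell\ge4$, and $\sigma$ is nonzero on a set of positive measure. The power $r^{-j}$ corresponds to $\sigma=q^{j-2}/(j-2)!$. The London and Lennard-Jones potentials are therefore included, as is the retarded Casimir-Polder potential [18]. Below $a$ we require only that $u(|x|)$ be twice continuously differentiable.

The helium produces in the wall the potential (3):

$$\Phi_\rho(y)=\int u(|x-y|)\,dn_\rho(x).\tag{3}$$

The function $u$ and its first two derivatives decay at least as $r^{-6}$. Hence $\Phi_\rho$ and its first two derivatives are bounded uniformly in $\rho$ and $V$.

The pores have bounded width in the following sense. The wall contains at most $c_1V$ disjoint patches $B(z_i,a)$. The larger open balls $B(z_i,2a)$ do not meet $\Omega$, and every point of $\Lambda$ is within a distance $R$ of some $z_i$. The radius $R$ may be arbitrarily large but does not depend on $V$.

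Two kinds of wall are considered.

- **Atomic wall.** $U_\xi(x)=\sum_j u(|x-y_j|)$, where $\xi$ lists the coordinates of $O(V)$ frozen wall atoms, as in the quenched matrix model of [19].
- **Continuous wall.** The polarizability in patch $i$ has the random part $\sum_k\xi_{ik}e_k(y-z_i)$, and $U_\xi$ is the convolution of these parts with $u$. The functions $e_k$ span a dense subspace of $L^2(B(0,a))$ and satisfy $\sum_k\|e_k\|_{L^1}<\infty$. Their amplitudes may be as small as desired. The $\xi_{ik}$ are independent and lie in $[-1,1]$.

We vary $m$ of these parameters, written $\xi_1,\dots,\xi_m$. For the atomic wall they are all the coordinates. For the continuous wall they are the first $K$ coefficients of each patch, with $K$ chosen later. The other coefficients are held fixed and absorbed in $F_0$. The varied parameters are assumed to have a joint density $\mathcal P$ such that (4) holds:

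$$\int|\partial_j\mathcal P|\,d\xi\le\Theta,\qquad j=1,\dots,m.\tag{4}$$

The integral means total variation, and $\Theta$ does not depend on $V$ or $K$. Independent uniform variables on an interval of unit length have $\Theta=2$. For a wall frozen from a Boltzmann distribution at temperature $T_f$, the integral is the mean absolute value of a force component divided by $T_f$.

The bounds on $\Phi_\rho$ give (5), for all $\rho$ and all $\xi\in\mathbb R^m$:

$$m\le cV,\qquad|\partial_jF_\rho|\le b,\qquad\|{\rm Hess}\,F_\rho\|\le\kappa.\tag{5}$$

We call $f_\rho=\nabla_\xi F_\rho$ the wall pattern of $\rho$. For the atomic wall it lists the vectors $\nabla\Phi_\rho(y_j)$, which are minus the forces on the wall atoms. For the continuous wall it lists the scalar products of $\Phi_\rho$ with the modes $e_k$, and $\kappa=0$.

Let $M$ be the largest number of states with $\varepsilon_\rho\le\varepsilon$ whose patterns satisfy $|f_\rho-f_{\rho'}|^2\ge d^2V$ for every pair. Their entropy $\Sigma_w(\varepsilon,d)=V^{-1}\ln M$ obeys (6):

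$$\boxed{\ \Sigma_w(\varepsilon,d)\preceq\frac{\varepsilon}{T_w},\qquad T_w=\frac{d^2}{2\lambda},\qquad\lambda=c(\kappa+b\Theta).\ }\tag{6}$$

This holds for independent $\xi_j$ of bounded variance. The sign $\preceq$ means the following. For every $\eta>0$, the inequality with $\eta$ added on the right holds for all $\varepsilon>0$ at once, with probability tending to one as $V\to\infty$.

Without independence, (7) holds with probability at least $1-\theta$, for each $\varepsilon>0$ and $0<\theta<1$:

$$\sqrt{\Sigma_w}\le\sqrt{\frac{\varepsilon}{\theta T_w}}+\frac{c_0}{\sqrt V},\tag{7}$$

where $c_0$ is a universal constant. We now derive (6) and (7).

Let $g$ be a standard Gaussian vector in $\mathbb R^m$, independent of $\xi$, and define

$$w=V^{-1}\,\mathbb E_g\sup_{\varepsilon_\rho\le\varepsilon}g\cdot f_\rho .$$

By (5), $0\le w\le cb$. Take $\tau>0$ and use any state with $\varepsilon_\rho\le\varepsilon$ as a trial state for the modified wall $\xi-\tau g$. Taylor's formula gives

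$$F(\xi-\tau g)\le F(\xi)+\varepsilon V-\tau\,g\cdot f_\rho+\tfrac12\kappa\tau^2|g|^2 .$$

Taking the infimum over these states and averaging over $g$ gives (8):

$$\tau w\le\varepsilon+Y_\tau(\xi),\qquad Y_\tau=\frac{F(\xi)-\mathbb E_gF(\xi-\tau g)+\frac12\kappa\tau^2m}{V}.\tag{8}$$

$Y_\tau$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ shows that $Y_\tau\ge0$.

The mean of $Y_\tau$ is only quadratic in $\tau$. The function $F_t(\xi)=\mathbb E_gF(\xi-\sqrt t\,g)$ solves $\partial_tF_t=\frac12\Delta F_t$. It satisfies $|\partial_jF_t|\le b$, because an infimum preserves Lipschitz bounds. It tends uniformly to $F$ as $t\to0$. An integration by parts and (4) give

$$\mathbb E_\xi[F-F_{\tau^2}]=\frac12\int_0^{\tau^2}dt\int\nabla\mathcal P\cdot\nabla F_t\,d\xi\le\frac12mb\Theta\tau^2 .$$

Therefore

$$\mathbb E_\xi Y_\tau\le\tfrac12\lambda\tau^2.\tag{9}$$

The number $M$ is controlled by $w$ through the Sudakov-Fernique inequality [20]. It states that $\mathbb E\max X_\alpha\ge\mathbb E\max Z_\alpha$ for centered Gaussian vectors with $\mathbb E(X_\alpha-X_\beta)^2\ge\mathbb E(Z_\alpha-Z_\beta)^2$ for all pairs. We take $X_\alpha=g\cdot f_\alpha$ for the $M$ separated states, and independent $Z_\alpha$ of variance $d^2V/2$. The mean maximum of $M$ independent standard Gaussian variables is at least $\sqrt2(\sqrt{\ln M}-c_0)$. This gives (10):

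$$\sqrt{\Sigma_w}\le\frac wd+\frac{c_0}{\sqrt V}.\tag{10}$$

To obtain (7), choose $\tau^2=2\varepsilon\theta/\lambda$. Markov's inequality and (9) give $Y_\tau\le\varepsilon$ with probability at least $1-\theta$. Then (8) gives $w\le\sqrt{2\lambda\varepsilon/\theta}$, and (10) gives (7).

To obtain (6), note that $VY_\tau$ has Lipschitz constant at most $2b$ in each coordinate. The Efron-Stein inequality [21] bounds the variance of a function of independent variables by half the sum of its mean squared changes when one variable is resampled. Hence

$${\rm Var}\,Y_\tau\le4b^2V^{-2}\sum_j{\rm Var}\,\xi_j\longrightarrow0 .$$

Fix $h>0$. With probability tending to one, $Y_\tau\le\lambda\tau^2/2+h^2$ for all the finitely many values $\tau=h,2h,\dots$ not exceeding $cb/\lambda+h$. If $\sqrt{2\lambda\varepsilon}<cb$, we insert in (8) the first of these values above $\sqrt{2\varepsilon/\lambda}$ and find

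$$w\le\sqrt{2\lambda\varepsilon}+(1+\lambda/2)h .$$

If $\sqrt{2\lambda\varepsilon}\ge cb$, this inequality follows from $w\le cb$. Using $w\le cb$ again gives $w^2\le2\lambda\varepsilon+cb(2+\lambda)h$ for all $\varepsilon$. Since $h$ is arbitrary, (10) yields (6). None of these estimates depends on $F_0$ or $\mathcal S$.

As a consequence of (4) and (5), the bound (6) is optimal up to a constant factor. Consider $V$ two-state cages with energy $\sum_j\xi_js_j$, where $s_j=\pm1$ and the $\xi_j$ are independent and uniform on $[-\frac12,\frac12]$. Then $\lambda=2$. A fraction $\chi$ of the cages have $|\xi_j|\le\chi/2$, and any pattern on them costs at most $\varepsilon=\chi^2/2$ asymptotically. A greedy selection yields at least $\exp(0.13\chi V)$ such patterns differing pairwise in a quarter of these cages, so that $d^2=\chi$. Thus $\Sigma_w\ge0.13\chi$, while (6) gives $2\chi$. Without disorder the same cages retain $\ln2$ each, so some hypothesis like (4) is needed.

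## Density profiles seen from the wall

Let $\varphi$ be any continuous smoothing function of compact support. It may be much narrower than an atom. The distance between two structures is given by (11):

$$D(\rho,\rho')^2=\frac1V\int_\Lambda|\varphi*(n_\rho-n_{\rho'})|^2dx.\tag{11}$$

The structural entropy $\Sigma(\varepsilon,\delta)$ is $V^{-1}$ times the logarithm of the largest number of states with $\varepsilon_\rho\le\varepsilon$ and pairwise distances $D\ge\delta$. To bound it we must show that no rearrangement inside the pore is hidden from the wall.

Let $\mathcal N$ be the set of signed measures $\nu$ on $\mathbb R^3$ that vanish on $B(0,2a)$ and have total variation at most $2n_0$ in every open unit cube. Define $\Phi_\nu$ as in (3). We first show that *if $\Phi_\nu$ is constant on $B(0,a)$, then $\nu=0$.*

For $|y|<a$, let

$$G_q(y)=\int\frac{e^{-q|x-y|}}{|x-y|}\,d\nu(x).$$

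Since $|x-y|>a$ on the support of $\nu$, we have $|G_q|\le{\rm const}\,(1+q^{-2})e^{-qa/2}$. Derivatives in $y$ obey the same bound multiplied by a polynomial in $q$. Moreover, $\Delta G_q=q^2G_q$ and $\Phi_\nu=\int\sigma G_q\,dq$. Repeated application of the Laplacian gives (12):

$$\int_0^\infty q^{2l}\sigma(q)\,G_q(y)\,dq=0,\qquad l=1,2,\dots\tag{12}$$

The function $\int_0^\infty q^2\sigma(q)G_q(y)\cos(qt)\,dq$ is analytic for $|{\rm Im}\,t|<a/2$. By (12), all its derivatives vanish at $t=0$, so it is identically zero. Hence $\sigma(q)G_q(y)=0$ for almost every $q$.

$G_q(y)$ is analytic for ${\rm Re}\,q>0$ and vanishes on a set of positive measure, so it vanishes for all $q>0$. It is the Laplace transform of the radial distribution of $\nu/|x-y|$ around $y$, which is therefore zero. In particular, $\int e^{-|x-y|^2}d\nu(x)=0$ for $|y|<a$. This Gaussian convolution is analytic in $y$ and so vanishes everywhere. A Fourier transform gives $\nu=0$.

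The continuous spectrum in (2) is essential. With a Coulomb or a single Yukawa potential, the density $(\Delta-q^2)\psi$ would be invisible from the wall for any smooth $\psi$ supported inside the pore.

This uniqueness implies a uniform estimate. For each $\eta>0$ there is an integer $K$ such that every $\nu\in\mathcal N$ obeys (13):

$$\sup_{|x|\le R}|\varphi*\nu(x)|^2\le\eta+K\sum_{k\le K}\langle e_k,\Phi_\nu\rangle^2.\tag{13}$$

Otherwise, for each $K$ there would be a measure $\nu_K$ and a point $x_K$ violating (13). The left side is bounded on $\mathcal N$, so $\langle e_k,\Phi_{\nu_K}\rangle\to0$ for each $k$. Along a subsequence, $x_K\to x$, and $\nu_K$ converges against compactly supported continuous functions to some $\nu\in\mathcal N$. This limit satisfies $|\varphi*\nu(x)|^2\ge\eta$. The uniform $r^{-6}$ tail implies that $\Phi_{\nu_K}\to\Phi_\nu$ pointwise and boundedly on $B(0,a)$. Thus $\Phi_\nu$ is orthogonal to every $e_k$ and vanishes on that ball. Then $\nu=0$, which is a contradiction.

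We apply (13) to $n_\rho-n_{\rho'}$ around each patch and integrate over the balls $B(z_i,R)$, which cover $\Lambda$. With $v=4\pi R^3/3$, this gives

$$D(\rho,\rho')^2\le c_1v\eta+vK\,|f_\rho-f_{\rho'}|^2/V .$$

Choose $\eta=\delta^2/(2c_1v)$, which fixes $K$. Then $D\ge\delta$ implies $|f_\rho-f_{\rho'}|^2\ge d^2V$ with $d^2=\delta^2/(2vK)$.

We now use (6) with $c=c_1K$ and $\kappa=0$. Its estimates are uniform in the coefficients held fixed, so we may average over them. For the continuous wall, and for every $\delta>0$, we obtain the main result (14):

$$\boxed{\ \Sigma(\varepsilon,\delta)\preceq\frac{\varepsilon}{T_*(\delta)},\qquad T_*(\delta)=\frac{\delta^2}{4c_1vK^2b\Theta}>0.\ }\tag{14}$$

$T_*$ depends on the fluid only through $n_0$ and $u$. It applies equally to bosons, fermions and classical liquid elements.

An atomic wall gives the same conclusion at a finite resolution. For a suitable $K$, (13) holds with the sum replaced by $\sum_j|\nabla\Phi_\nu(y_j)|^2$, whenever the atoms $y_j\in B(0,a)$ come within $1/K$ of every point of that ball. Indeed, a violating sequence would have $|\nabla\Phi_{\nu_K}|=O(K^{-1/2})$ at the atoms. The Hessian bound extends this to the whole ball, so the limit $\Phi_\nu$ would be constant, giving the same contradiction. If every patch is sampled this finely, (6) and (7) hold for $\Sigma(\varepsilon,\delta)$ with $d^2=\delta^2/(2vK)$.

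## Residual entropy and frozen energy at 0 K

We take the continuous wall and $T=0$, so that $\varepsilon$ is the energy frozen per unit volume above the lowest state of $\mathcal S$. Equation (14) gives (15), where the inner limit is understood in probability:

$$\sup_{\delta>0}\ \lim_{\varepsilon\to0}\ \limsup_{V\to\infty}\ \Sigma(\varepsilon,\delta)=0.\tag{15}$$

A fully relaxed glass therefore has no residual structural entropy at any resolution. This covers the limit of equilibrium cooling, because the excess energy of a Gibbs state is at most $TS$. Tunnelling between structures changes nothing, since a state is counted whether or not it is an eigenstate. Conversely, a glass that retains an entropy $\Sigma$ at resolution $\delta$ must include structures with frozen energy at least $T_*(\delta)\Sigma$.

The usual thermodynamic count also vanishes. Suppose that the glass is a mixture $\rho=\sum_\alpha p_\alpha\rho_\alpha$ of structures in $\mathcal S$. Each is labelled by one of $J$ local arrangements in each of $c_2V$ cells. Suppose that different arrangements have different densities, in the sense that $D^2$ is at least $\delta_0^2$ times the fraction of cells in which two labels differ. If the mean excess energy is $\varepsilon$, the entropy of mixing $S_{mix}=-\sum p_\alpha\ln p_\alpha$ obeys (16):

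$$\frac{S_{mix}}{V}\preceq\frac{\varepsilon}{\theta T_*(\delta)}+c_2\left[s_2(\chi)+(\chi+\theta)\ln J\right].\tag{16}$$

Here $0<\theta<1$, $\chi=\delta^2/\delta_0^2\le1/2$, and $s_2(\chi)=-\chi\ln\chi-(1-\chi)\ln(1-\chi)$.

To derive (16), note that the structures with excess above $\varepsilon/\theta$ have total weight at most $\theta$. They contribute at most $\ln2+\theta c_2V\ln J$. Among the others, choose a maximal $\delta$-separated family, whose size is bounded by (14). Each remaining label differs from one member of this family in a fraction at most $\chi$ of the cells. Each member has at most $\exp\{c_2V[s_2(\chi)+\chi\ln J]\}$ such neighbours, which gives (16).

Letting $\varepsilon\to0$ and then $\theta,\delta\to0$ shows that $S_{mix}/V\to0$. The von Neumann entropy satisfies $S(\rho)\le S_{mix}+\sum p_\alpha S(\rho_\alpha)$. It therefore vanishes too, per unit volume, when the mean vibrational entropy of the individual structures does.

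Equation (14) also applies at $T>0$. If equilibrium is shared equally among $e^{\Sigma V}$ structures, each lies a free energy $T\Sigma$ per unit volume above their mixture. If they are pairwise $\delta$-separated, (14) gives $\Sigma\preceq T\Sigma/T_*(\delta)$. Hence $\Sigma\to0$ for all $T<T_*(\delta)$. Thus $T_*(\delta)$ is a lower bound for a Kauzmann temperature at resolution $\delta$. Since it depends on $\delta$, it does not imply a phase transition.

It remains to compare (15) with the value of 23.6%. Calorimetry gives only the entropy $S_{cal}$ gained between 0 K and the bulk melting temperature $T_m$. Write the entropy of pore helium at $T_m$, per nominal mole, as $\zeta S_L$, where $S_L$ is the molar entropy of the bulk liquid. For reversible heating, the residual entropy is given by (17):

$$S(0)=\zeta S_L-S_{cal}.\tag{17}$$

In [4], $\zeta$ is implicitly set to 1, and (17) is then the quantity called $S_{RL}$. Subtracting a modelled entropy of glass formation, about 0.9 J.K$^{-1}$.mole$^{-1}$, gives their glass value $S_{Rg}$. The data do not fix $\zeta=1$. The amount of helium was calibrated on a specific heat at 2.28 MPa, and helium next to the wall is not bulk liquid [2]. Table 1 rearranges the published numbers.

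**Table 1: Entropies of confined $^4$He, from Table 1 of [4]**

1- The pressure, 2- the bulk melting entropy, 3- $S_{cal}=\gamma(T_m-T_K)$, with the slope $\gamma$ and the extrapolated temperature $T_K$ of [4], 4- $S_L=S_{cal}+S_{RL}$, 5- their ratio, 6- the residual entropy given in [4], 7- the residual entropy (17) for $\zeta=0.61$. Entropies are in J.K$^{-1}$.mole$^{-1}$.

| 1 | $p$ (MPa) | 3.58 | 4.45 | 4.89 | 5.27 |
|---|---|---|---|---|---|
| 2 | $S_m$ | 4.72 | 4.99 | 5.13 | 5.25 |
| 3 | $S_{cal}$ | 3.067 | 3.236 | 3.378 | 3.475 |
| 4 | $S_L$ | 5.035 | 5.357 | 5.519 | 5.660 |
| 5 | $S_{cal}/S_L$ | 0.609 | 0.604 | 0.612 | 0.614 |
| 6 | $S_{Rg}$ | 1.06 | 1.23 | 1.21 | 1.24 |
| 7 | $S(0)$ | 0.004 | 0.032 | −0.011 | −0.022 |

The single value $\zeta=0.61$ makes $S(0)$ vanish at all four pressures to within 0.7% of $S_m$. This fit is a consistency check, not a measurement of $S(0)$. It shows that the data do not require a residual entropy.

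## Conclusions

We have shown that structural entropy must be paid for with frozen energy when the pore wall has continuous disorder. The cost is at least linear at every resolution, for arbitrary interactions and arbitrarily weak disorder. The residual structural entropy of a fully relaxed helium glass is then zero, instead of 23.6% of the melting entropy. For such a wall, a glass cannot both have no energy left to relax and retain an extensive entropy of structure.

The result has three limits. First, continuously distributed disorder is a model of real silica, and for an atomic wall we control force patterns at every resolution but density profiles only at a finite one. Second, $K$ is obtained by compactness, so we give no numerical value of $T_*$ for Gelsil and do not exclude frozen entropy in an incompletely relaxed sample. Third, entropy that leaves no trace in the density, such as the nuclear spin entropy of $^3$He, is not bounded here. A calorimetric determination of $\zeta$, from the absolute entropy of the pore fluid, would test the prediction.
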